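\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Short Proofs for Reachability Oracles in\\ Directed Transmission Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane, each with a radius, and let
$\Psi$ be the largest radius divided by the smallest. In the
\emph{transmission graph} of $P$, every point sends an edge to all other
points within its radius. Kaplan, Mulzer, Roditty, and Seiferth constructed
three reachability oracles for these graphs. We give short proofs of their
bounds.

The first oracle has linear size and constant query time for
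$\Psi<\sqrt3$. It depends on the fact that edge crossings can be turned into
vertices without changing reachability. After deleting some redundant edges,
we derive this fact from one invariant: a path that starts at $s$ never
leaves the convex hulls of the closed out-neighborhoods of the vertices that
$s$ can reach. The other two oracles are replaced by a single deterministic
one, based on a shifted quadtree. It needs no separator theorem, no spanner
construction, and no sampling.
\end{abstract}

\section{Introduction}

To decide whether one vertex of a directed graph can reach another, one can
tabulate all answers in advance or search the graph for each query. A
\emph{reachability oracle} is a data structure that aims for the speed of
the first method and the space of the second. We write $S(n)$ for its size
and $Q(n)$ for its query time on graphs with $n$ vertices. For planar
digraphs the aim has been fully achieved: improving on
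Thorup~\cite{Thorup}, Holm, Rotenberg, and Thorup~\cite{HRT} obtained
$S(n)=O(n)$ and $Q(n)=O(1)$.

\emph{Transmission graphs} are geometric as well, but they can be dense. The
vertices form a point set $P$, each $p\in P$ has a radius $r_p>0$, and $pq$
is an edge whenever $q\neq p$ and $|pq|\le r_p$. The \emph{radius ratio} is
$\Psi=\max_p r_p/\min_p r_p$. A \emph{standard} query asks whether a vertex
$s$ reaches a vertex $t$. A \emph{geometric} query gives a vertex $s$ and an
arbitrary point $x$, and asks whether $s$ reaches some vertex $p$ with
$|px|\le r_p$. Kaplan, Mulzer, Roditty, and Seiferth~\cite{KMRS} settled the
case of points on a line, and they proved the following in the plane
(Theorems~4.2, 4.9, and~4.12 there; $\log\Psi$ is read as at least $1$).
\begin{enumerate}[(A)]
\item For $\Psi<\sqrt3$, an oracle of size $O(n)$ can be built in
$O(n\log n)$ time. It answers standard queries in $O(1)$ time and geometric
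queries in $O(\log n)$ time.
\item A geometric oracle with $Q(n)=O(\Psi^3\sqrt n)$ and
$S(n)=O(\Psi^3n^{3/2})$ can be built in $O(\Psi^3n^{3/2})$ time.
\item Let $q=n^{2/3}\log^{1/3}\Psi\log^{2/3}n$. A geometric oracle with
$Q(n)=O(q)$ and $S(n)=O(nq)$, correct with high probability, can be built in
$O(nq(\log\Psi+\log n))$ time.
\end{enumerate}

Statements (B) and (C) have since been improved. An and Oh~\cite{AO} removed
the dependence on $\Psi$, and they also gave an oracle with
$Q(n)=O(\sqrt{n\log\Psi})$. De~Berg~\cite{dB} achieved $Q(n)=O(\sqrt n)$ and
$S(n)=O(n^{3/2})$ by combining clique-based separators with the chains and
the spanner of~\cite{AO}. An, Kadria, Mulzer, and Roditty~\cite{AKMR}
obtained constant query time with $O(n^{3/2+\varepsilon})$ space. None of
these oracles implies (A), for which we know only the original proof. That
proof reduces the problem to planar digraphs. In~\cite{AKMR}, the reduction
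is extended to $\Psi=\sqrt3$ by perturbing the radii, and it is shown that no
such reduction exists for any larger ratio.

\paragraph*{Our Results.}
We prove (A), (B), and (C) in full, including the preprocessing times and
the geometric queries. Apart from textbook data structures, the only result
we import is the oracle for planar digraphs, which the original proof of (A)
uses in the same way.

For (A), we keep the plan of~\cite{KMRS}: sparsify with a grid, and make
every crossing a vertex. The difficulty is that a path can then turn at many
crossings in a row, so that a statement about two crossing edges does not
suffice. In~\cite[Lemmas~4.4--4.6]{KMRS}, this is handled by an analysis of
extremal positions of four points, followed by a minimal counterexample with
six auxiliary properties and nested case distinctions. Our new step is to
delete certain redundant edges first. Then a convex hull invariant survives
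every turn, by the triangle inequality and one quadratic identity
(Lemma~\ref{lem:hull}). The correctness proof becomes a direct induction
along the path; see Section~\ref{sec:small}.

In Section~\ref{sec:large}, we obtain (B) and (C) together from one
deterministic oracle with query time $O(\sqrt{n\log\Psi})$. This bound is
known~\cite{AO}, and de~Berg's is better. The gain is in the proof, which
does without the separator theorems, spanners, and sampling
of~\cite{KMRS,AO,dB}. The ingredients have precedents. Grouping vertices by
radius and grid cell is from~\cite{KMRS}, the query format is that of 2-hop
labels~\cite{CHKZ}, and the use of an odd number of diagonal shifts is due to
Chan~\cite{Chan}. Cliques along the lines of a randomly shifted quadtree are
also counted in~\cite{AKMR}.

For completeness, Section~\ref{sec:line} covers points on a line, where the
original argument is already short.

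\section{Preliminaries and Notation}

Throughout, $G$ is the transmission graph of a set $P$ of $n\ge2$ points,
and $D(p)$ is the closed disk with center $p$ and radius $r_p$. Every vertex
reaches itself. We scale so that all radii lie in $[1,\Psi]$. As
in~\cite{KMRS}, we work on a real RAM that can locate a point in a grid in
constant time. Grid cells are half-open. We use the following known results.

\begin{theorem}[\cite{HRT}]\label{thm:hrt}
For a planar digraph with $N$ vertices, one can build in $O(N)$ time an
oracle of size $O(N)$ that answers reachability queries in $O(1)$ time.
\end{theorem}

\begin{theorem}[Point location in a power diagram \cite{IIM,Kirk}]\label{thm:power}
For $N$ disks in the plane, one can build in $O(N\log N)$ time a structure
of size $O(N)$ that finds a disk containing a query point, or reports that
there is none, in $O(\log N)$ time.
\end{theorem}

Set $k=\lfloor\log_2\Psi\rfloor+1$. If $k>n$, we store the transitive
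closure. This takes $O(n^3)$ time and $O(n^2)$ space, and it answers
geometric queries in $O(n)$ time, which is within the bounds of (B), (C), and
Theorem~\ref{thm:large}. So we assume $k\le n$.

A vertex $p$ has \emph{class} $j\in\{0,\dots,k-1\}$ if $2^j\le r_p<2^{j+1}$.
For class $j$, we use the grid with cells of side $2^{j-1}$. The vertices of
class $j$ in one such cell, if there are any, form a \emph{cluster}. The cell
has diameter less than $2^j$, so any two vertices of a cluster are joined in
both directions. Each cluster $c$ has a fixed \emph{representative} vertex.
Its \emph{box} $B_c$ is the closed axis-parallel square of side $5\cdot2^j$
concentric with its cell. The box contains all disks of the cluster.

\begin{lemma}\label{lem:cover}
After $O(n\log n)$ preprocessing time and with $O(n)$ space, we can find for
any $x\in\R^2$ a set $W(x)$ of $O(k)$ vertices whose disks contain $x$, such
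that every cluster with a disk containing $x$ has a vertex in $W(x)$. This
takes $O(\min\{k\log n,\sqrt{nk}\})$ time.
\end{lemma}

\begin{proof}
Sort the clusters of each class by their cells, and apply
Theorem~\ref{thm:power} to each cluster. In each class, only $O(1)$ cells can
give a box that contains $x$. We look them up by binary search and query
their clusters. If class $j$ has $n_j$ vertices, this costs
$O(\log(2+n_j))=O(1+\sqrt{n_j})$ time. Finally,
$\sum_j\sqrt{n_j}\le\sqrt{nk}$ by Cauchy--Schwarz, and $k\le\sqrt{nk}$.
\end{proof}

Let $H\subseteq G$ consist of a directed cycle through each cluster with at
least two vertices, and of the edges $pq$ with $q\in P$ and
$p\in W(q)\setminus\{q\}$. It has in-degree $O(k)$ and is computed in
$O(nk\log n)$ time. For each edge $pq$ of $G$ between different clusters, $H$
has an edge from the cluster of $p$ to $q$. Hence $H$ and $G$ have the same
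reachability relation.

The sets $W(x)$ also handle geometric queries, by the cone argument of
Yao~\cite{Yao}, which is used for this purpose in~\cite{Spanners,dB}.

\begin{lemma}\label{lem:geometric}
Given $W(x)$, a geometric query $(s,x)$ reduces in $O(k)$ time to at most six
standard queries.
\end{lemma}

\begin{proof}
Since clusters are strongly connected, the answer is yes exactly if $s$
reaches a vertex of $W(x)$. Divide the plane into six cones with apex $x$ and
angle $\pi/3$. In each cone, keep only a vertex of $W(x)$ closest to $x$. If
$p\in W(x)$ and $p'$ is the vertex kept in its cone, then
$|pp'|\le|px|\le r_p$, so $p$ reaches $p'$. It thus suffices to query the
kept vertices.
\end{proof}

\section{Oracles for 1-dimensional Transmission Graphs}\label{sec:line}

\begin{theorem}
For $P\subset\R$, a geometric oracle with $S(n)=O(n)$ and $Q(n)=O(1)$ can be
built in $O(n\log n)$ time.
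\end{theorem}

\begin{proof}
As observed in~\cite{KMRS}, the disks of the vertices reachable from $s$ have
a connected union, that is, an interval. It suffices to store its two
endpoints with $s$.

To compute them, keep for each vertex $q$ only the edges from its nearest
in-neighbor on the left and its nearest in-neighbor on the right. If an edge
$pq$ is dropped in favor of $p'q$, then $pp'$ is a shorter edge. By induction
on the length, reachability is preserved. The left in-neighbors are found by
a left-to-right sweep with a stack: at $q$, pop until the stack is empty or
the disk of its top vertex contains $q$, report that vertex, and push $q$.
The right in-neighbors are symmetric. In the resulting graph with at most
$2n$ edges, propagate the minimum of $p-r_p$ and the maximum of $p+r_p$
through the strong components in reverse topological order.
\end{proof}

\section{Oracles for 2-dimensional Transmission Graphs}

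By Lemmas~\ref{lem:cover} and~\ref{lem:geometric}, a standard oracle becomes
a geometric one at the cost of $O(n)$ extra space, $O(n\log n)$ extra
preprocessing time, and a query time of
$O(Q(n)+\min\{k\log n,\sqrt{nk}\})$. We therefore only construct standard
oracles.

\subsection{$\Psi$ is at most $\sqrt3$}\label{sec:small}

Here $k=1$, and statement (A) comes down to the following lemma.

\begin{lemma}\label{lem:planar}
If $\Psi\le\sqrt3$, we can compute in $O(n\log n)$ time a planar digraph of
size $O(n)$ whose vertex set contains $P$ and whose reachability relation on
$P$ is that of $G$.
\end{lemma}

\begin{theorem}\label{thm:small}
If $\Psi\le\sqrt3$, we can build in $O(n\log n)$ time an oracle of size
$O(n)$ that answers standard queries in $O(1)$ time and geometric queries in
$O(\log n)$ time.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:hrt} to the graph from Lemma~\ref{lem:planar}.
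\end{proof}

To prove Lemma~\ref{lem:planar}, we first planarize an arbitrary transmission
graph with radii in $[1,\sqrt3]$, with no regard for size. Then we apply the
construction to a suitable subset of $P$.

\paragraph*{Removing Edges and Crossings.}
Call an edge $uv$ \emph{redundant} if $|uv|>1$ and some vertex $q$ satisfies
\[
  |uq|<|uv| \quad\text{and}\quad |qv|\le1 .
\]
Then $uq$ and $qv$ are edges, and both are shorter than $uv$. By induction on
the length, the \emph{irredundant} edges alone preserve reachability.

Draw the irredundant edges as line segments. Let $V$ consist of $P$ and all
points where two non-parallel segments meet. Replace each irredundant edge
$uv$ by the directed path through the points of $V$ on $\overline{uv}$, in
order from $u$ to $v$, and discard duplicate edges. Call the result
$\widetilde G$. Two of its edges either have the same endpoints or are
interior-disjoint, so $\widetilde G$ is planar. No general position
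assumption is needed.

\paragraph*{The Invariant.}
For $p\in P$, define
\[
  K(p)=\conv\bigl(P\cap D(p)\bigr)\subseteq D(p).
\]
This set contains $p$ and all edges of $G$ that leave $p$. The next lemma
contains all the geometry we need.

\begin{lemma}\label{lem:hull}
Let all radii lie in $[1,\sqrt3]$, let $p\in P$, and let $uv$ be an
irredundant edge such that $\overline{uv}$ meets $K(p)$. Then $p$ reaches $u$
in $G$, or $v\in K(p)$.
\end{lemma}

\begin{proof}
Suppose that neither holds. Then $u,v\notin D(p)$. Since $\overline{uv}$
meets $D(p)$, the line $\ell$ through $u$ and $v$ meets $D(p)$ only within
$\overline{uv}$. Since $\ell$ meets $K(p)$, the points of $P\cap D(p)$ do not
all lie strictly on one side of $\ell$. So there is a $q\in P\cap D(p)$,
possibly $q=p$, such that $\overline{pq}$ meets $\ell$ in a point $x$. As
$x\in D(p)$, we have $x\in\overline{uv}$.

We claim that $|uq|>1$ and $|vq|>1$. The first inequality holds because $p$
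reaches $q$ but not $u$. For the second, the triangle inequality gives
\[
  |uq|+|pv|\le|ux|+|xq|+|px|+|xv|=|uv|+|pq| .
\]
Since $|pv|>r_p\ge|pq|$, we get $|uv|>|uq|>1$. As $uv$ is irredundant, it
follows that $|vq|>1$.

Write $x=(1-\lambda)p+\lambda q$ with $\lambda\in[0,1]$. Both points
$w\in\{u,v\}$ satisfy $|wp|>r_p$ and $|wq|>1$, so Stewart's identity yields
\begin{align*}
  |wx|^2&=(1-\lambda)|wp|^2+\lambda|wq|^2-\lambda(1-\lambda)|pq|^2\\
        &>(1-\lambda)^2r_p^2+\lambda
         \;\ge\;(1-\lambda)^2+\lambda\;\ge\;3/4 .
\end{align*}
Thus $|uv|=|ux|+|xv|>\sqrt3\ge r_u$, although $uv$ is an edge.
\end{proof}

\begin{lemma}\label{lem:same}
Let all radii lie in $[1,\sqrt3]$, and let $s,t\in P$. Then $s$ reaches $t$
in $\widetilde G$ if and only if $s$ reaches $t$ in $G$.
\end{lemma}

\begin{proof}
Every irredundant edge has become a path, so reachability in $G$ implies
reachability in $\widetilde G$. For the converse, let $U$ be the union of the
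sets $K(p)$ over all $p$ that $s$ reaches in $G$. We show that no edge of
$\widetilde G$ leaves $U$.

Let $xy$ be an edge of $\widetilde G$ that comes from the irredundant edge
$uv$, and let $x\in K(p)$, where $s$ reaches $p$. Apply
Lemma~\ref{lem:hull}. If $p$ reaches $u$, then
$y\in\overline{uv}\subseteq K(u)\subseteq U$. If $v\in K(p)$, then
$y\in\overline{xv}\subseteq K(p)\subseteq U$ by convexity.

Since $s\in U$, every $t\in P$ that $s$ reaches in $\widetilde G$ lies in
$U$. So $t\in D(p)$ for some $p$ that $s$ reaches in $G$, and hence $s$
reaches $t$ in $G$.
\end{proof}

\paragraph*{Bounding the Size.}
It remains to thin out $P$ before planarizing.

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
Compute $H$. Whenever $G$ has an edge from one cluster to another, so does
$H$, and we select one such edge for this ordered pair of clusters. Let $P'$
consist of the endpoints of the selected edges and of all representatives,
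and let $G'$ be the transmission graph of $P'$. Since clusters are joined
internally in both directions, any path of $G$ between two points of $P'$ can
be rerouted through the selected edges. So $G'$ and $G$ have the same
reachability relation on $P'$.

The cells have side $1/2$ and the edges have length at most $\sqrt3$, so each
cluster is incident to $O(1)$ selected edges. Thus $P'$ has $O(1)$ points per
cell, and $G'$ has $O(n)$ edges. The redundancy of an edge of $G'$, and its
subdivision, depend only on the $O(1)$ points of $P'$ in nearby cells, which
we find by binary search. Hence $\widetilde{G'}$ has size $O(n)$ and can be
built by local brute force in $O(n\log n)$ time. By Lemma~\ref{lem:same}, it
preserves reachability on $P'$. Finally, add each $p\in P\setminus P'$ as a
pendant vertex, joined in both directions to the representative of its
cluster. This keeps the graph planar.
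\end{proof}

\subsection{Arbitrary $\Psi$}\label{sec:large}

\begin{theorem}\label{thm:large}
Let $k=\lfloor\log_2\Psi\rfloor+1$. A geometric oracle with
$Q(n)=O(\sqrt{nk})$ and $S(n)=O(n\sqrt{nk})$ can be built deterministically
in $O(kn\sqrt{nk})$ time.
\end{theorem}

This implies (B), since $k^{3/2}=O(\Psi^3)$. It implies (C), since
$\sqrt{nk}\le n^{2/3}k^{1/3}$ for $k\le n$.

We give each cluster a region of the plane, such that every path stays inside
the region of one of its clusters, while every point lies in few regions.

\paragraph*{Regions.}
Let $w\ge2$ be the smallest power of two with $w\ge\sqrt{n/k}$, so that
$w=\Theta(\sqrt{n/k})$. Put $m=w+1$, which is odd, and $2^L=w2^{k-1}$. For a
\emph{shift} $a\in\{0,\dots,m-1\}$, consider the grids with cell sides
$2^0,\dots,2^L$ that have a corner at $(a2^L/m,\,a2^L/m)$. We call their
cells \emph{squares}.

The \emph{region} $R_c$ of a cluster $c$ of class $j$ is the smallest square
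containing $B_c$, provided that there is one of side at most $w2^j$.
Otherwise, $R_c=\R^2$, and $c$ is called \emph{global}. Any two regions are
nested or disjoint.

\begin{lemma}\label{lem:few}
In $O(nw)$ time, we can find a shift for which every point of the plane lies
in $R_c$ for only $O(\sqrt{nk})$ clusters $c$.
\end{lemma}

\begin{proof}
A cluster $c$ of class $j$ is global only if $B_c$ meets a line of the grid
with side $2^i=w2^j$. In units of $2^i/m$, the vertical lines of this grid
lie at the integers congruent to $a2^{L-i}$ modulo $m$. Since $m$ is odd,
different shifts give different residues. The box is $5m/w<8$ units wide, so
it meets a vertical line for at most $8$ shifts. The same holds for
horizontal lines. By averaging, some shift has at most $16n/m$ global
clusters. We find it by testing every cluster with every shift.

Now fix a point $x$, a class $j$, and a side length $2^i$ with
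$2^j\le 2^i\le w2^j$. Exactly one square of this side contains $x$. If it is
the region of a cluster $c$ of class $j$, then by minimality $B_c$ meets one
of the two segments that cut the square into quarters. So the cell of $c$ is
within distance $O(2^j)$ of these segments, which leaves $O(2^{i-j})$
possibilities for $c$. The sum over $i$ is $O(w)$. Summing over $j$ and
adding the global clusters gives $O(kw+n/w)=O(\sqrt{nk})$.
\end{proof}

\begin{lemma}\label{lem:path}
Every path $\pi$ in $G$ has a vertex whose cluster $c$ satisfies
$\pi\subseteq R_c$.
\end{lemma}

\begin{proof}
For an edge $pq$, the regions of the clusters of $p$ and $q$ both contain
$q$. So consecutive regions along $\pi$ intersect. Let $R_c$ be a largest of
them. A region along $\pi$ that meets $R_c$ is contained in it. By induction
along $\pi$ in both directions, $R_c$ contains them all.
\end{proof}

\paragraph*{Preprocessing and Queries.}
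Fix the shift from Lemma~\ref{lem:few}, and let $H_c$ be the subgraph of $H$
induced by $P\cap R_c$. Every vertex $v$ stores two sorted lists of clusters.
The list $\Out(v)$ holds the clusters $c$ whose representative is reachable
from $v$ in $H_c$. The list $\In(v)$ holds the clusters $c$ whose
representative reaches $v$ in $H_c$. A query $(s,t)$ merges $\Out(s)$ and
$\In(t)$, and answers yes if they have a common entry.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
A common entry certifies a path from $s$ to $t$. Conversely, if $s$ reaches
$t$, take a path $\pi$ from $s$ to $t$ in $H$, and let $c$ be the cluster
from Lemma~\ref{lem:path}. Then $H_c$ contains both $\pi$ and the cycle
through $c$, so $c\in\Out(s)\cap\In(t)$.

The lists of $v$ contain only clusters with $v\in R_c$. By
Lemma~\ref{lem:few}, they have length $O(\sqrt{nk})$, which gives the bounds
on space and query time. The same lemma shows that
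$\sum_c|P\cap R_c|=O(n\sqrt{nk})$.

To compute the lists, process the clusters in order. For a cluster $c$, find
$R_c$ by trying the $O(\log w)$ possible side lengths, and report $P\cap R_c$
with a range tree~\cite{book} in $O(\log^2n+|P\cap R_c|)$ time. Since $H$ has
in-degree $O(k)$, we can extract $H_c$ and search it forwards and backwards
from the representative in $O(k|P\cap R_c|)$ time. Append $c$ to the
corresponding lists of the vertices found. The total is $O(kn\sqrt{nk})$,
which also covers the construction of $H$, the shift, and the range tree.
\end{proof}

\section{Conclusion}

The upper bound $\sqrt3$ enters the correctness proof of the planarization
only in the last line of the proof of Lemma~\ref{lem:hull}, where it appears
as $2\sqrt{3/4}$. By~\cite{AKMR}, this constant cannot be increased, so
linear space and constant query time for larger constant ratios would need a
different idea. It would also be interesting to know whether the factor
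$\sqrt k$ in the size and query time of Theorem~\ref{thm:large} can be removed,
matching~\cite{dB}, by an equally short argument.

\begin{thebibliography}{99}

\bibitem{AKMR}
S.~An, A.~Kadria, W.~Mulzer, and L.~Roditty.
Reachability and distance oracles for transmission graphs.
arXiv:2612.07063, 2026.

\bibitem{AO}
S.~An and E.~Oh.
Reachability problems for transmission graphs.
\emph{Algorithmica}, 84, 2022. See also arXiv:2106.04973.

\bibitem{dB}
M.~de~Berg.
A note on reachability and distance oracles for transmission graphs.
\emph{Computing in Geometry and Topology}, 2(1), 2023. arXiv:2210.05788.

\bibitem{book}
M.~de~Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}.
Springer, third edition, 2008.

\bibitem{Chan}
T.~M. Chan.
Approximate nearest neighbor queries revisited.
\emph{Discrete Comput. Geom.}, 20(3):359--373, 1998.

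\bibitem{CHKZ}
E.~Cohen, E.~Halperin, H.~Kaplan, and U.~Zwick.
Reachability and distance queries via 2-hop labels.
\emph{SIAM J. Comput.}, 32(5):1338--1355, 2003.

\bibitem{HRT}
J.~Holm, E.~Rotenberg, and M.~Thorup.
Planar reachability in linear space and constant time.
In \emph{Proc. 56th FOCS}, 2015. arXiv:1411.5867.

\bibitem{IIM}
H.~Imai, M.~Iri, and K.~Murota.
Voronoi diagram in the Laguerre geometry and its applications.
\emph{SIAM J. Comput.}, 14(1):93--105, 1985.

\bibitem{Spanners}
H.~Kaplan, W.~Mulzer, L.~Roditty, and P.~Seiferth.
Spanners for directed transmission graphs.
\emph{SIAM J. Comput.}, 47(4), 2018. arXiv:1601.07798.

\bibitem{KMRS}
H.~Kaplan, W.~Mulzer, L.~Roditty, and P.~Seiferth.
Reachability oracles for directed transmission graphs.
\emph{Algorithmica}, 82, 2020. arXiv:1601.07797.

\bibitem{Kirk}
D.~Kirkpatrick.
Optimal search in planar subdivisions.
\emph{SIAM J. Comput.}, 12(1):28--35, 1983.

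\bibitem{Thorup}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
\emph{J. ACM}, 51(6):993--1024, 2004.

\bibitem{Yao}
A.~C. Yao.
On constructing minimum spanning trees in $k$-dimensional spaces and related
problems.
\emph{SIAM J. Comput.}, 11(4):721--736, 1982.

\end{thebibliography}
\end{document}
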